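# Thurston's Algorithm on the Interval Converges without Critical Finiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a piecewise monotone interval map $f$ that is topologically conjugate to a polynomial. Thurston's algorithm associates to $f$ a sequence of polynomials, and Milnor asked when this sequence converges if the critical orbits are infinite. We prove convergence, in every degree and for all combinatorics, when $f$ is real analytic with nondegenerate critical points and the conjugacy matches neutral cycles. We also prove it for arbitrary continuous $f$ in the non-renormalizable unimodal case and in the topological Collet–Eckmann case. An example shows that the algorithm can diverge.

## 1. Introduction

Real polynomials serve as normal forms for piecewise monotone maps of the interval. Apart from some inessential features, the dynamics of any such map is reproduced by a polynomial with the same number of turning points. The usual proof does not construct this polynomial. Thurston's algorithm offers a construction: replace the map by the polynomial with the same critical values, change coordinates accordingly, and repeat.

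When the turning points have finite orbits, this is an iteration on a finite dimensional Teichmüller space, and its convergence is well understood [DH, BMS]. The algorithm makes sense for infinite orbits too, and it often appears to converge. In 1992 Milnor posed the problem of deciding when it does, on the sphere and on the interval [M1]. Two difficulties arise. The Teichmüller space is infinite dimensional, so there is no uniform contraction. Moreover, the starting point may lie at infinite distance from the expected limit.

We treat the problem on the interval. As an example of what is proved, start from a tent map of slope greater than $\sqrt2$ with non-periodic turning point. The algorithm then converges to the quadratic polynomial conjugate to it, however recurrent the turning point may be.

The method comes from the rigidity theorem of Epstein, Keen and Tresser for the Arnold family [EKT], which builds on ideas of Thurston and Sullivan. One extends a real conjugacy to the plane, controls its dilatation near the postcritical set, and lifts it by the holomorphic maps, which cannot increase the dilatation. Here we apply this construction also to the change of coordinates between two consecutive stages of the algorithm. When no quasiconformal extension exists, we replace the bound on dilatation by a real estimate that prevents intervals from collapsing.

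The results are stated in §2. The real estimate is proved in §3. In §4 we prove a rigidity statement, Theorem D, and complete the proof of the main theorem. What remains open is described in §5.

## 2. Definitions and statement of the results

Let $I=[-1,1]$ and $d\ge2$. Let $\mathcal M_d$ be the set of continuous maps $f:I\to I$ with $f(\partial I)\subset\partial I$ that have exactly $d$ laps of strict monotonicity. Let $\mathcal P_d\subset\mathcal M_d$ consist of the polynomials of degree $d$. All critical points of such a polynomial are simple and lie in the interior of $I$.

For each $f\in\mathcal M_d$ there is a unique increasing homeomorphism $h$ of $I$ with $f\circ h\in\mathcal P_d$ [M1, MT]. *Thurston's algorithm* is the recursion
$$f_0=f,\qquad p_n=f_n\circ h_n\in\mathcal P_d,\qquad f_{n+1}=h_n^{-1}\circ f_n\circ h_n .$$
Put $\varphi_0=\mathrm{id}$ and $\varphi_n=(h_0\circ\dots\circ h_{n-1})^{-1}$, so that $f_n=\varphi_n\circ f\circ\varphi_n^{-1}$.

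**Definition.** The algorithm *converges* for $f$ if $p_n$ tends to some $p\in\mathcal P_d$ and $\varphi_n$ tends uniformly to a homeomorphism $\varphi$ of $I$.

In that case $p=\varphi\circ f\circ\varphi^{-1}$. So only maps conjugate to polynomials need to be considered.

**Definition.** A polynomial $g$ with Julia set $J$ is *topologically Collet–Eckmann* (TCE) if there are $r>0$, $D$ and $P$ with the following property. For each $z\in J$ there are times $n_1<n_2<\cdots$, with $n_i\le Pi$, such that $g^{n_i}$ has degree at most $D$ on the component of $g^{-n_i}(B(g^{n_i}(z),r))$ containing $z$.

**Theorem A.** *Let $f\in\mathcal M_d$ be topologically conjugate to $g\in\mathcal P_d$. Thurston's algorithm converges for $f$ in each of the following cases.*

1. *The map $f$ is real analytic on $I$, all its critical points are nondegenerate turning points, and the conjugacy matches the neutral cycles of $f$ with those of $g$.*
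2. *The degree is $2$, both fixed points of $g$ are repelling, and $g$ is not renormalizable.*
3. *All cycles of $g$ are repelling and $g$ is TCE.*

*In cases 2 and 3 no regularity beyond continuity is required of $f$, and $p_n\to g$. On the other hand, there is a map in $\mathcal M_2$, conjugate to a polynomial with an attracting fixed point, for which $p_n$ diverges.*

**Convention.** Conjugacies are increasing. This is arranged by replacing $g(x)$ with $-g(-x)$ if necessary. Intervals are nondegenerate, and $|T|$ is the length of $T$.

**Conjecture B.** *The algorithm converges for every $f\in\mathcal M_d$ conjugate to a polynomial in $\mathcal P_d$ whose cycles are all repelling.*

Theorem A contains two cases in which no polynomial has to be given in advance.

**Corollary C.** *The algorithm converges for every real analytic $f\in\mathcal M_d$ whose critical points are nondegenerate turning points and whose cycles are all repelling. It also converges for every tent map $x\mapsto s(1-|x|)-1$, $\sqrt2<s\le2$, whose turning point is not periodic.*

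**Remark.** The critically finite case is due to Thurston [DH]; see [BMS] for the interval. Thurston's theorem was extended to critical orbits converging to attracting cycles in [CT, ZJ]. Convergence for quasiregular maps produced by particular surgeries is proved in [RL, SW]. Tiozzo [Ti] studied the variant in which maps of constant slope replace polynomials. We know of no earlier general convergence theorem for the polynomial algorithm with recurrent non-periodic turning points. Case 1 allows infinitely renormalizable maps. Our proof relies on the rigidity theorems of Clark–van Strien and Shen in case 1, and on the work of Yoccoz, Kahn and Jones–Smirnov in cases 2 and 3.

## 3. Proof of Theorem A, Part I: Real part

### 3.1 The recursion

The definitions give
$$p_n\circ\varphi_{n+1}=\varphi_n\circ f,\qquad p_n\circ h_{n+1}=h_n\circ p_{n+1}.\tag{1}$$
Let $\psi$ be a conjugacy with $\psi\circ g=f\circ\psi$, and put $\psi_n=\varphi_n\circ\psi$. Then
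$$p_n\circ\psi_{n+1}=\psi_n\circ g.\tag{2}$$
In particular, $\psi_{n+1}$ sends the turning points of $g$ to those of $p_n$.

We recall some classical facts.

**Theorem 3.1.1** ([MS], Chapters II and IV).

1. *A real analytic map in $\mathcal M_d$ has no wandering intervals.*
2. *Suppose $f\in\mathcal M_d$ has no wandering intervals, no periodic attractors (one-sided or two-sided) and no periodic turning points. Then $f$ is conjugate to a polynomial in $\mathcal P_d$ whose cycles are all repelling.*
3. *If all cycles of $g\in\mathcal P_d$ are repelling, the preimages of the turning points are dense in $I$, and $\inf_j|g^j(T)|>0$ for every interval $T\subset I$.*

A tent map of slope greater than $\sqrt2$ is not renormalizable. Hence Corollary C follows from Theorem A and statements 1 and 2.

### 3.2 Intervals do not collapse

In this subsection all cycles of $g$ are repelling, and $\psi$ is an arbitrary homeomorphism.

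**Lemma 3.2.1.** *For every $\varepsilon>0$ there is $\eta>0$ such that $|\psi_n(T)|\ge\eta$ for all $n$ and all intervals $T\subset I$ with $|T|\ge\varepsilon$.*

*Proof.* By taking a fine finite partition of $I$, it suffices to treat one fixed $T$. By Theorem 3.1.1, the intervals $T_j=g^j(T)$ have length at least some $\delta>0$. Moreover, there is $R$ such that among any $R$ consecutive $T_j$, at least one contains a turning point.

Put $L=d^4$. Markov's inequality gives $|p'|\le L$ and $|p''|\le L$ on $I$ for every $p\in\mathcal P_d$. Fix $n$, and let $\ell_j=|\psi_{n-j}(T_j)|$ for $0\le j\le n$. By (2), we always have $\ell_{j+1}\le L\ell_j$. When $T_j$ contains a turning point, we also have $\ell_{j+1}\le L\ell_j^2$. Therefore
$$\ell_{j+R}\le L^{2R}\ell_j^2 .$$

If $\ell_0\le L^{-2R}$, it follows that $\ell_{kR}\le\ell_0$ whenever $kR\le n$, and so $\ell_n\le L^R\ell_0$. But $\ell_n=|\psi(T_n)|$ is at least a constant $\eta_0>0$ depending only on $\psi$ and $\delta$. Thus in all cases
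$$|\psi_n(T)|=\ell_0\ge\min(L^{-2R},\ \eta_0L^{-R}).\qquad\blacksquare$$

**Corollary 3.2.2.** *The coefficients of the $p_n$ are bounded, and their leading coefficients are bounded away from zero.*

*Proof.* The first statement holds because $p_n(I)\subset I$. By (2) and the lemma, $|p_n(I)|=|\psi_n(g(I))|$ is bounded below. Since all zeros of $p_n'$ lie in $I$, this length is at most $d\,2^d$ times the modulus of the leading coefficient. ∎

## 4. Proof of Theorem A, Part II: Complex analytic part

### 4.1 Basic theory

A homeomorphism of $\mathbb C$ is *symmetric* if it preserves orientation, commutes with complex conjugation and is increasing on $\mathbb R$. We write $\mu_A$ for the Beltrami coefficient of a quasiconformal map $A$. The following facts are standard [LV].

**(Q1)** The $K$-quasiconformal homeomorphisms of $\mathbb C$ fixing $\pm1$ form a compact family. On bounded sets they are uniformly absolutely continuous with respect to area. If the Beltrami coefficients of a convergent sequence tend to $0$ in measure on an open set, the limit is conformal there.

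**(Q2)** An increasing quasisymmetric homeomorphism of $I$ has a symmetric quasiconformal extension equal to the identity near $\infty$. If the homeomorphism is real analytic with positive derivative near a compact set, the extension can be chosen conformal near that set.

**(Q3)** An increasing quasisymmetric homeomorphism $\chi$ of $\mathbb R$ has a symmetric quasiconformal extension, that of Beurling and Ahlfors, with the following property. Its Beltrami coefficient at $x+iy$ is as small as we wish, provided $\chi$ is close enough to affine on $[x-|y|,x+|y|]$ after rescaling.

Let $p\in\mathcal P_d$. Its critical orbits stay in $I$, so its Julia set is connected and it has no Siegel discs. By Sullivan's theorem, every bounded Fatou component is attracted to an attracting or parabolic cycle. Each such basin contains a critical point. Hence the cycle lies in $I$, and in the parabolic case the attracting directions are real and point into $I$.

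We use two deep theorems.

**Theorem 4.1.1** (Clark–van Strien [CS]). *Let two real analytic self-maps of $I$, each with a critical point, be topologically conjugate. Suppose the conjugacy matches the critical points, preserving their orders, and matches the neutral cycles. Then the maps are quasisymmetrically conjugate.*

**Theorem 4.1.2** (Shen [Sh]; see also [KSS]). *A polynomial in $\mathcal P_d$ carries no invariant line field on its Julia set.*

### 4.2 Lifting real maps

**Lemma 4.2.1.** *Let $p,q\in\mathcal P_d$, and let $a,b$ be increasing homeomorphisms of $I$ with $q\circ b=a\circ p$. Every symmetric extension $A$ of $a$ lifts to a symmetric extension $B$ of $b$ with $q\circ B=A\circ p$. If $A$ is conformal on an open set $U$, then $B$ is conformal on $p^{-1}(U)$. If $A$ is quasiconformal, so is $B$, and $|\mu_B|=|\mu_A|\circ p$.*

*Proof.* The set $p^{-1}(\mathbb R)$ consists of $\mathbb R$ together with a pair of conjugate arcs from each critical point to $\infty$. It cuts the plane into $2d$ sectors, two along each lap. Each closed sector is mapped homeomorphically onto a closed half-plane. The same holds for $q$, and corresponding sectors map to the same half-plane.

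On each sector define $B=q^{-1}\circ A\circ p$, using the branch of $q^{-1}$ with values in the corresponding sector. The definitions agree on common boundaries, because $A$ is increasing on $\mathbb R$ and sends each critical value of $p$ to the corresponding critical value of $q$. The remaining assertions follow from the formula. ∎

**Lemma 4.2.2.** *If $g\in\mathcal P_d$ and $E\subset\mathbb C\setminus I$ is compact, the area of $g^{-n}(E)$ tends to $0$.*

*Proof.* Choose a small closed disc $\Delta$ in the upper half-plane, so far out that it is disjoint from all its forward images. The sets $g^{-n}(\Delta)$ are pairwise disjoint and lie in a bounded set. So their areas tend to $0$.

Any $w\notin I$ lies, together with $\Delta$, in a simply connected domain $W\subset\mathbb C\setminus I$. All branches of $g^{-n}$ are univalent on $W$. Let $\Delta_w$ be a small disc about $w$. Koebe's theorem, applied to each branch, gives
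$$\operatorname{area}g^{-n}(\Delta_w)\le C_w\operatorname{area}g^{-n}(\Delta),$$
with $C_w$ independent of $n$. Finitely many of the discs $\Delta_w$ cover $E$. ∎

### 4.3 The Rigidity Theorem

The next statement plays the role of the rigidity theorem in [EKT]. Its proof is a form of Sullivan's pullback argument.

**Theorem D (Rigidity).** *Let $p,q\in\mathcal P_d$. Let $\chi$ be a quasisymmetric homeomorphism of $\mathbb R$, equal to the identity near $\infty$, with $\chi(I)=I$ and $q\circ\chi=\chi\circ p$ on $I$. Suppose that for each $z$ in a bounded Fatou component of $p$ there are $x_n\in\mathbb R$ and $r_n>0$ such that*

- *$|p^n(z)-x_n|=o(r_n)$, and*
- *$\chi$ extends univalently to $B(x_n,r_n)$ for all large $n$.*

*Then $\chi$ is the identity on $I$, and $p=q$.*

*Proof.* Let $X_0$ be the extension (Q3) of $\chi$. Its Beltrami coefficient tends to $0$ at $\infty$. By the hypothesis and Koebe's theorem, it also tends to $0$ along almost every orbit in the bounded Fatou components.

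Lemma 4.2.1 gives extensions $X_n$ of $\chi|_I$ with $q\circ X_{n+1}=X_n\circ p$. They are uniformly quasiconformal, and $\mu_{X_n}\to0$ almost everywhere on the Fatou set of $p$. Let $X$ be a limit of a subsequence. By (Q1), it is conformal on the Fatou set.

Since $X_1=X_0$ on $I$, induction gives $X_{n+1}=X_n$ on $p^{-n}(I)$. These sets increase, and the closure of their union contains the Julia set $J$ of $p$. By equicontinuity the whole sequence $X_n$ converges on $J$, so $q\circ X=X\circ p$ on $J$.

Two quasiregular maps that agree on a measurable set have the same derivatives almost everywhere on it. Thus $\mu_X|_J$ is $p$-invariant, and it vanishes by Theorem 4.1.2. So $X$ is conformal. It fixes $\pm1$, hence it is the identity. ∎

### 4.4 Analytic maps

Assume we are in case 1. By Theorem 4.1.1 we may take $\psi$ quasisymmetric. Let $\Psi_0$ be a symmetric $K$-quasiconformal extension of $\psi$. By (2) and Lemma 4.2.1, there are symmetric $K$-quasiconformal extensions $\Psi_n$ of $\psi_n$ with
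$$p_n\circ\Psi_{n+1}=\Psi_n\circ g.\tag{3}$$
By (Q1), every subsequence has a further subsequence along which $\varphi_n$ converges to a quasisymmetric homeomorphism and $p_n$ converges to a polynomial of degree $d$.

Compactness does not tell us that consecutive stages have the same limit. To prove this we lift a second map.

The homeomorphism $h_0$ is an analytic diffeomorphism of $I$. This is clear away from the turning points. Near corresponding turning points, $f=v\pm u^2$ and $p_0=v\pm w^2$ for increasing analytic coordinates $u$ and $w$, so that $h_0=u^{-1}\circ w$.

By (Q2), $h_0$ has a symmetric quasiconformal extension $H_0$ whose Beltrami coefficient is supported on a compact set $E$ disjoint from $I$. By (1) and Lemma 4.2.1, there are uniformly quasiconformal extensions $H_n$ of $h_n$ with
$$p_n\circ H_{n+1}=H_n\circ p_{n+1}.\tag{4}$$

**Lemma 4.4.1.** *The maps $H_n$ tend to the identity.*

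*Proof.* The coefficient $\mu_{H_n}$ is supported on $(p_1\circ\dots\circ p_n)^{-1}(E)$. By (3), this set equals
$$\Psi_{n+1}\big(g^{-n}(E')\big),\qquad E'=\Psi_1^{-1}(E).$$
The set $E'$ is compact and disjoint from $I$. The sets $g^{-n}(E')$ are uniformly bounded, and their areas tend to $0$ by Lemma 4.2.2. By (Q1), so do the areas of their images under $\Psi_{n+1}$. Hence every limit of the $H_n$ is conformal. It fixes $\pm1$, so it is the identity. ∎

Suppose now that $\varphi_{n_k}\to\varphi$. The lemma gives $\varphi_{n_k+1}\to\varphi$ as well. By (1), $p_{n_k}$ tends to
$$p=\varphi\circ f\circ\varphi^{-1}\in\mathcal P_d .$$
It remains to show that $\varphi$ does not depend on the subsequence.

Call $V$ an *absorbing domain* of $f$ if it is of one of two kinds:

- a small disc about an attracting periodic point;
- a small symmetric attracting petal at a neutral periodic point, along a real direction pointing into $I$, which a Fatou coordinate maps onto a right half-plane.

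**Lemma 4.4.2.** *Every limit $\varphi$ extends to a univalent map $\Phi$ on every sufficiently small absorbing domain $V$.*

*Proof.* The map $F=p_0\circ H_0^{-1}$ extends $f$ and is holomorphic on a neighborhood $U$ of $I$. Put
$$\Phi_n=(H_0\circ\dots\circ H_{n-1})^{-1}.$$
This is a homeomorphism of $\mathbb C$ extending $\varphi_n$. Induction using (4) gives $p_n\circ\Phi_{n+1}=\Phi_n\circ F$.

If $V$ is small, the open set $N=\bigcup_jF^j(V)$ lies in $U$. Since $F(N)\subset N$ and $\Phi_0=\mathrm{id}$, the last identity shows inductively that every $\Phi_n$ is conformal on $N$.

The univalent maps $\Phi_{n_k}|_V$ converge on $V\cap I$ to the injective map $\varphi$. By Koebe's theorem they form a normal family with univalent limits. Any such limit is the required extension. ∎

*Proof of Theorem A, case 1.* Let $(\varphi,p)$ and $(\tilde\varphi,\tilde p)$ be two limits. Then $\chi=\tilde\varphi\circ\varphi^{-1}$ is a quasisymmetric conjugacy from $p$ to $\tilde p$. For each small absorbing domain $V$, it extends univalently to $\Phi(V)$ as $\tilde\Phi\circ\Phi^{-1}$. Extend $\chi$ quasisymmetrically to $\mathbb R$, equal to the identity near $\infty$. At an endpoint of $I$ that is an attracting periodic point, use the analytic continuation.

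We check the hypothesis of Theorem D. Let $z$ lie in a bounded Fatou component of $p$. The limit cycle of $z$ attracts a subinterval of $I$, so the corresponding cycle of $f$ is not repelling. Since $\varphi$ and $\varphi^{-1}$ are Hölder, they preserve exponential convergence of orbits. Thus the two cycles are either both attracting or both neutral.

If they are attracting, take for $x_n$ the points of the cycle of $p$, and for $r_n$ a small constant.

If they are neutral, choose $m$ so that $p^m$ fixes the cycle and its attracting directions. Treat each residue class of $n$ modulo $m$ separately. The points $z_j=p^{mj+i}(z)$ converge to a point of the cycle along a real direction. Let $V$ be the corresponding petal of $f$, choose $u\in V\cap I$, and put
$$y_j=\varphi(f^{mj}(u))=p^{mj}(\varphi(u)).$$

In the half-plane model of $V$, the hyperbolic distance between consecutive points $f^{mj}(u)$ tends to $0$. By Koebe's theorem, $\Phi(V)$ therefore contains discs $B(y_j,\rho_j)$ with $|y_{j+1}-y_j|=o(\rho_j)$. The orbits $z_j$ and $y_j$ stay at bounded distance in a Fatou coordinate of $p$. Hence
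$$|z_j-y_j|=O(|y_{j+1}-y_j|)=o(\rho_j),$$
as required.

Theorem D now gives $\varphi=\tilde\varphi$ and $p=\tilde p$. The sequence $(\varphi_n,p_n)$ is precompact and has a single limit point, so it converges. ∎

### 4.5 Continuous maps

Assume we are in case 2 or case 3. All cycles of $g$ are repelling. Its Julia set $J$ is therefore its filled Julia set, and $J\cap\mathbb R=I$. We first collect the known properties of $g$ that we need.

**Lemma 4.5.1.**

(a) *$J$ is locally connected.*

(b) *Every homeomorphism of $\mathbb C$ that is conformal off $J$ is affine.*

(c) *For each $z\in J$ there are a finite family $\mathcal A$ of annuli and a sequence of disjoint annuli $B_i$ with the following properties. Each member of $\mathcal A$ is bounded by two disjoint Jordan curves. Each $B_i$ separates $z$ from $\infty$. Some iterate $g^{m_i}$ maps $B_i$ onto a member of $\mathcal A$ as an unbranched covering of degree $d_i$, and $\sum1/d_i=\infty$.*

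*Proof.* In case 3, the basin of $\infty$ is a Hölder domain, and pullbacks of small discs centered on $J$ shrink exponentially [PRS]. This gives (a). Statement (b) is then the removability theorem of Jones and Smirnov [JS].

For (c), take the times $n_i$ in the definition of TCE, with $r$ small. Pass to a subsequence along which $g^{n_i}(z)\to w$. Fix $D$ disjoint round annuli centered at $w$ in $\{r/4<|\zeta-w|<r/2\}$. On the pullback of $B(g^{n_i}(z),r)$ containing $z$, the map $g^{n_i}$ has at most $D-1$ critical values. So one of the annuli contains none. It is covered, with degree at most $D$, by an annulus separating $z$ from $\infty$. These annuli shrink to $z$, so a subsequence of them is disjoint.

In case 2, (a) is Yoccoz's theorem [M2] and (b) is Kahn's theorem [Ka]. If the critical point $c$ is not recurrent, then $g$ is semi-hyperbolic [CJY] and hence TCE. So suppose $c$ is recurrent. Write $P_k(z)$ for the Yoccoz puzzle piece of depth $k$ containing $z$. Yoccoz's proof ([M2], §1) establishes two facts.

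- There are a nondegenerate annulus $A$ and an infinite set $S$ such that, for $k\in S$, an iterate of $g$ maps $P_k(c)\setminus\overline{P_{k+1}(c)}$ onto $A$ as an unbranched covering of degree $d_k$. Moreover $\sum_{k\in S}1/d_k=\infty$.
- The set of points of $J$ whose orbits avoid a given neighborhood of $c$ is expanding.

If the orbit of $z$ does not accumulate at $c$, the second fact gives shrinking univalent pullbacks of discs of fixed radius. We then argue as in case 3.

Otherwise, let $m(k)$ be the first time the orbit of $z$ enters $P_{k+1}(c)$. No earlier pullback of $P_k(c)$ along this orbit contains $c$, for it would lie in $P_{k+1}(c)$. So $g^{m(k)}$ maps the puzzle annulus of depth $k+m(k)$ about $z$ conformally onto the one of depth $k$ about $c$. These depths increase strictly with $k$. The annuli with $k\in S$ therefore satisfy (c). ∎

Extend $\psi$ to any symmetric homeomorphism $\Psi_0$ equal to the identity near $\infty$. Lemma 4.2.1 gives symmetric extensions $\Psi_n$ of $\psi_n$ satisfying (3). We no longer have any bound on their dilatation.

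**Lemma 4.5.2.** *There is a constant $C$ such that $\big|\log^+|\Psi_n(z)|-\log^+|z|\big|\le C$ for all $n$ and $z$. Every subsequence of $\Psi_n$ has a further subsequence converging locally uniformly on $\mathbb C\setminus J$ to a univalent map.*

*Proof.* By Corollary 3.2.2, the quantity $\log^+|p(w)|-d\log^+|w|$ is bounded uniformly in $w$ and in $p\in\{g,p_0,p_1,\dots\}$. Apply this repeatedly to both sides of
$$p_0\circ\dots\circ p_{n-1}\circ\Psi_n=\Psi_0\circ g^n,$$
and divide by $d^n$. This gives the first statement.

Let $U$ be a forward invariant neighborhood of $\infty$ on which $\Psi_0$ is the identity. The map $\Psi_n$ is conformal on $g^{-n}(U)$, and these sets exhaust $\mathbb C\setminus J$. The estimate gives normality and excludes constant limits. Hurwitz's theorem completes the proof. ∎

The next lemma carries the real estimate of §3.2 into the plane.

**Lemma 4.5.3.** *For every bounded set $Z$ and every $\varepsilon>0$ there is $\eta>0$ such that $|\Psi_n(z)-\Psi_n(w)|\ge\eta$ for all $n$ and all $z,w\in Z$ with $|z-w|\ge\varepsilon$.*

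*Proof.* Suppose not. Then there are $n_k\to\infty$ and straight segments $S_k$ in a bounded set, of lengths tending to $0$, such that the arcs $\Gamma_k=\Psi_{n_k}^{-1}(S_k)$ have diameter at least $\varepsilon$. These arcs are uniformly bounded by Lemma 4.5.2. We may assume that $\Psi_{n_k}$ converges off $J$.

*The arcs approach $J$.* Otherwise infinitely many of them would run from near the center to the boundary of a fixed small disc off $J$. This is impossible, since $\Psi_{n_k}$ has a univalent limit there and the lengths of the $S_k$ tend to $0$.

*A partition of the plane.* Call the closure of a component of $\mathbb C\setminus g^{-j}(\mathbb R)$ a *tile of depth $j$*. The map $g^j$ sends each tile homeomorphically onto a closed half-plane. The intersection of a tile with $J$ is the set of landing points of an arc of external rays of angular length $1/(2d^j)$. By Lemma 4.5.1(a), we may fix $j$ and a neighborhood $W$ of $J$ so that each tile of depth $j$ meets $W$ in a set of diameter less than $\varepsilon/3$.

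For large $k$ we have $\Gamma_k\subset W$. So $\Gamma_k$ is not contained in one tile, and the set $Y_k=\Gamma_k\cap g^{-j}(\mathbb R)$ is nonempty.

*The real estimate.* The set $g^j(Y_k)$ is real and approaches $J\cap\mathbb R=I$. By (3),
$$\Psi_{n_k-j}\big(g^j(Y_k)\big)\subset p_{n_k-j}\circ\dots\circ p_{n_k-1}(S_k).$$
The diameter of the right side tends to $0$. By Lemma 3.2.1, so does the diameter of $g^j(Y_k)$. Passing to a subsequence, $g^j(Y_k)$ shrinks to a point $x\in I$.

*Conclusion.* Each tile contains exactly one point of the finite set $g^{-j}(x)\subset J$. Choose disjoint discs about these points, so small that each tile meets only one of them. For large $k$, the set $Y_k$ lies in the union of these discs.

A subarc of $\Gamma_k$ whose interior avoids $Y_k$ lies in a single tile, so it cannot join two different discs. Hence $Y_k$ lies in a single disc, with center $y$. Every point of $\Gamma_k$ lies in a tile meeting $Y_k$, and such a tile contains $y$. Therefore $\operatorname{diam}\Gamma_k\le2\varepsilon/3$, a contradiction. ∎

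**Lemma 4.5.4.** *The family $\{\Psi_n\}$ is equicontinuous at every point.*

*Proof.* Off $J$ this follows from Lemma 4.5.2. Let $z\in J$, and take $\mathcal A$ and the $B_i$ from Lemma 4.5.1(c).

For $A\in\mathcal A$, the annuli $\Psi_n(A)$ have bounded area by Lemma 4.5.2. Their boundary components stay a definite distance apart by Lemma 4.5.3. So their moduli are at least some $\kappa>0$, independent of $n$ and $A$.

For $n\ge m_i$, equation (3) shows that $p_{n-m_i}\circ\dots\circ p_{n-1}$ maps $\Psi_n(B_i)$ onto some $\Psi_{n-m_i}(A)$ as a holomorphic unbranched covering of degree $d_i$. Hence
$$\operatorname{mod}\Psi_n(B_i)\ge\kappa/d_i .$$

Given $N$, let $V$ be a neighborhood of $z$ surrounded by $B_1,\dots,B_N$. For large $n$, the set $\Psi_n(V)$ is surrounded by disjoint annuli of total modulus at least $\kappa\sum_{i\le N}1/d_i$. These annuli lie in a fixed disc. By Grötzsch's inequality, $\operatorname{diam}\Psi_n(V)$ is as small as we wish when $N$ is large. The finitely many remaining $\Psi_n$ are continuous. ∎

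*Proof of Theorem A, cases 2 and 3.* By Lemmas 4.5.2 and 4.5.4, every subsequence of $\Psi_n$ has a further subsequence with a continuous limit. This limit is proper and conformal off $J$ by Lemma 4.5.2, and injective by Lemma 4.5.3. So it is a homeomorphism of $\mathbb C$, and it is affine by Lemma 4.5.1(b). It fixes $\pm1$, hence it is the identity.

Thus $\Psi_n\to\mathrm{id}$. It follows that $p_n=\Psi_n\circ g\circ\Psi_{n+1}^{-1}\to g$ and $\varphi_n=\psi_n\circ\psi^{-1}\to\psi^{-1}$. ∎

### 4.6 A divergent example

Let $g_a(x)=a(1-x^2)-1$ with $a\in\{2/3,\,3/4\}$. The critical orbit $g_a^j(0)$ decreases strictly to the attracting fixed point $x_a=1-1/a$.

**Lemma 4.6.1.** *Let $\psi$ be a piecewise affine increasing homeomorphism of $I$, affine near $x_a$. For $f=\psi\circ g_a\circ\psi^{-1}$, we have $p_n\to g_a$.*

*Proof.* By (Q2), choose $\Psi_0$ quasiconformal, and conformal near $x_a$ and $\infty$. The Julia set of the hyperbolic polynomial $g_a$ has area zero. So the lifts in (3) satisfy $\mu_{\Psi_n}\to0$ almost everywhere. By (Q1), $\Psi_n\to\mathrm{id}$. ∎

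Consider a unimodal map whose turning point has orbit $y_0,y_1,\dots$, with $y_j$ in the left lap for all $j\ge1$. The polynomial $p_n$ is determined by its critical value $\varphi_n(y_1)$. By (1), $\varphi_n(y_j)$ is the left preimage of $\varphi_{n-1}(y_{j+1})$ under $p_{n-1}$. So $p_n$ depends only on $y_1,\dots,y_{n+1}$.

We construct a sequence $0=y_0>y_1>\dots>-1/2$ in stages, using the two values of $a$ alternately. Suppose $y_0,\dots,y_N$ have been chosen. Take $\psi$ as in the lemma, with
$$\psi(g_a^j(0))=y_j\quad(j\le N),\qquad\psi(x_a)>-1/2 .$$
Choose $n>N$ such that the corresponding $p_n$ is within $1/(N+1)$ of $g_a$. Put $y_j=\psi(g_a^j(0))$ for $N<j\le n+1$, and pass to the next stage.

Finally, take an increasing homeomorphism $\psi_\infty$ of $I$ with $\psi_\infty(g_{2/3}^j(0))=y_j$ for all $j$. For the map $\psi_\infty\circ g_{2/3}\circ\psi_\infty^{-1}$, the sequence $p_n$ accumulates at both $g_{2/3}$ and $g_{3/4}$. This completes the proof of Theorem A. ∎

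## 5. Concluding remarks

For analytic maps, convergence came from lifting the change of coordinates between consecutive stages. For continuous maps, it came from the non-collapsing estimate and the geometry of the limiting Julia set.

These arguments do not solve Milnor's problem in full. Conjecture B remains open when $f$ is not as in case 1 and $g$ falls outside cases 2 and 3, for instance when $g$ is infinitely renormalizable. Lemmas 4.5.2 and 4.5.3 hold whenever all cycles of $g$ are repelling and its Julia set is locally connected. What is missing is a substitute for parts (b) and (c) of Lemma 4.5.1. We have also not treated maps that are not conjugate to polynomials, or branched coverings of the sphere.

**Conjectures.**

- Case 1 of Theorem A remains true when the turning points have arbitrary finite orders.
- If $f\in\mathcal M_d$ has the same kneading data as a polynomial $g\in\mathcal P_d$ whose cycles are all repelling, then $p_n\to g$, even if $f$ has wandering intervals.
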